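\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title{On the flow of operators associated to exchangeable virtual isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In \cite{NN}, Najnudel and Nikeghbali show that the large powers of a central virtual permutation converge to a flow, whose spectrum is the limit of the rescaled eigenangles. With Maples, they later obtained a similar result for the Haar measure on virtual isometries, and asked for other ensembles. We consider all the measures on virtual isometries which are invariant by conjugation with finite permutations. For an ergodic measure of this kind, we prove that the nonzero rescaled eigenangles converge in probability to a locally finite configuration avoiding zero if and only if, with high probability, they stay away from zero and their number in each compact set is bounded by a constant. The powers then always converge to a flow with the corresponding spectrum, and they do so almost surely if the eigenangles do. When $1$ is not an eigenvalue, we show that almost sure convergence is equivalent to an explicit moment condition. For virtual permutations, we extend the convergence from exponents of order $n$ to the optimal range $o(n^{3/2})$.
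\end{abstract}
\maketitle

\section{Introduction}
When random matrices of all dimensions are defined on one probability space, one can ask whether the limit of their local spectrum is the spectrum of a limit of the matrices themselves. Najnudel and Nikeghbali \cite{NN} give a positive answer for the virtual permutations $(\sigma_n)_{n\geq1}$ of Kerov, Olshanski and Vershik \cite{KOV}. Under any measure which is invariant by conjugation, and for $\alpha_n/n\to\alpha$, the power $\sigma_n^{\alpha_n}$ converges to an operator $T^\alpha$. Moreover, the eigenangles of $\sigma_n$, multiplied by $n$, converge to the frequencies of the flow $(T^\alpha)_{\alpha\in\RR}$. The analogous problem for unitary matrices is left open in \cite{NN}.

Its natural setting is the space of {\it virtual isometries} $(u_n)_{n\geq1}$, $u_n\in U(n)$, of Bourgade, Najnudel and Nikeghbali \cite{BNN}. This space contains the virtual permutations, and also the sequences studied by Neretin \cite{Ner}, for which $1$ is not an eigenvalue and which are the Cayley transforms of the corners of an infinite Hermitian matrix. The unitarily invariant measures on such matrices are classified by Pickrell \cite{Pic} and by Olshanski and Vershik \cite{OV}. Under these measures the rescaled eigenangles converge almost surely \cite{OV,BO}, and so do the coordinates of the eigenvectors \cite{Naj}. For the Haar measure, Maples, Najnudel and Nikeghbali \cite{MNN} construct a limit flow on a random space of sequences. They ask whether this space can be replaced by a simpler one, and whether a flow can be attached to other ensembles. Limit operators of a different nature, based on other couplings, are constructed in \cite{VV,LV}.

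Each of these results on virtual isometries uses an explicit description of the measure. We use only the symmetry that all the measures have in common, namely the invariance by conjugation with finite permutations, which we call {\it exchangeability}. By conditioning, it is enough to treat the ergodic case. Each index $i$ then carries a label $U_i$, the labels being independent and uniform on $[0,1]$, and a function $f\in L^2[0,1]$ gives the vector $J_nf=n^{-1/2}(f(U_i))_{i\leq n}$. Let $X_n$ be the point measure of the nonzero eigenangles of $u_n$, multiplied by $n$. Call a point measure on $\RR$ {\it admissible} if it is locally finite and has no atom at zero. We prove the following.
\begin{itemize}
\item The measure $X_n$ converges in probability to an admissible measure if and only if there is a deterministic function $M$, vanishing near zero, such that $\PP[X_n([-A,A])\leq M(A)]\to1$ for all $A>0$ (Theorem \ref{main}).
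\item In this case, the limit is the nonzero spectrum of a self-adjoint operator $Y$ on a closed subspace $\cH$ of $L^2[0,1]$, and
$$|u_n^{\alpha_n}J_nf-J_ne^{i\alpha Y}f|\longrightarrow0\qquad(f\in\cH,\ \alpha_n/n\to\alpha)$$
in probability. The space $\cH$ cannot be enlarged, and the convergence is almost sure as soon as that of $X_n$ is (Theorem \ref{main}).
\item If $1$ is not an eigenvalue, and $H$ is the corresponding Hermitian matrix, then there is a dichotomy (Theorem \ref{moments}). If $\E|H_{11}|+\E|H_{12}|^2<\infty$, the eigenangles and the powers converge almost surely. Otherwise, almost surely, some rescaled eigenangles tend to zero along a subsequence.
\end{itemize}
Virtual permutations satisfy the first condition trivially, with $M(A)=\lfloor A/\pi\rfloor$. For them, we also prove that the uniform convergence of \cite{NN} holds for all exponents $o(n^{3/2})$, and in general no further. As another application, the convergence to the flow obtained in \cite{MNN} extends to all the unitarily invariant measures above, with an almost sure error $O(n^{-1/2+\eps})$ for each eigenangle; the exponent in \cite{MNN} is $-1/3+\eps$. Examples show that every admissible measure is a limit, and that the dichotomy fails when $1$ is allowed to be an eigenvalue. We give no criterion for convergence to a measure with an atom at zero; such a limit need not be the spectrum of a limit flow (Remark \ref{sharp}).

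The closest result on exchangeable matrices is due to Koltchinskii and Gin\'e \cite{KG}. For a matrix with entries $h(U_i,U_j)/n$ and zero diagonal, they prove that the spectrum converges almost surely in the $\ell^2$ distance to that of the integral operator if and only if $h\in L^2$ (see \cite{VP} for a kernel outside $L^2$). The sufficiency of our moment condition is an adaptation of their theorem, whereas we deduce its necessity from a bound on the operator norm alone. Exchangeability has also been used in \cite{AGKW}, in the study of characteristic polynomials.

In Theorem \ref{main} there is no kernel and no moment assumption, and the inverse of $Y$ on the orthogonal of its kernel need not be in any Schatten class. The difficulty is to exclude eigenvalues which appear at one scale and leave no trace in the limit. We do it by applying the correlation inequality of Harris \cite{Har} to random subsets of the indices. We also borrow the counting of four-cycles from the theory of graph limits \cite{Lov}, and a truncation in the spirit of the work of Lata\l a and Zinn \cite{LZ} on $U$-statistics.

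In Section \ref{s2}, we identify virtual isometries with Hermitian forms. In Section \ref{s3}, we attach a limit operator to an exchangeable measure. Section \ref{s4} proves the convergence of the eigenangles, and Section \ref{s5} constructs the flow. Section \ref{s6} contains the moment criterion, and Section \ref{s7} deals with virtual permutations and with the counterexamples.

\section{Virtual isometries as Hermitian forms}\label{s2}
We write $[n]=\{1,\dots,n\}$. For a finite set $I\subset\mathbb{N}^*$, the space $\CC^I$ is viewed as a subspace of the space $\CC^{(\infty)}$ of finitely supported sequences. Its scalar product $(\cdot,\cdot)$ is linear in the first variable and its norm is $|\cdot|$. In any Hilbert space, $x\otimes x$ is the operator $a\mapsto(a,x)x$.

Let $I\subset J$ be finite and let $u$ be unitary on $\CC^J$. By \cite[Section 2]{BNN}, there is a unique unitary operator $v=\pi_{J,I}(u)$ on $\CC^I$ which, extended by the identity, satisfies
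\begin{equation}\label{proj}
(u-v)(\CC^J)\subset(u-1)(\CC^{J\setminus I}),
\end{equation}
and these projections are compatible with composition. A {\it virtual isometry} is a sequence $(u_n)_{n\geq1}$ such that $u_n=\pi_{[n+1],[n]}(u_{n+1})$. It defines $u_I=\pi_{[n],I}(u_n)$ for every finite $I$, where $n\geq\max I$.

Let $V_I$ be the range of $1-u_I$, and define a form on $V_I$ by
$$q_I((1-u_I)x,b)=\frac1{2i}\,((1+u_I)x,b).$$
This is a version of the form of Wall \cite{Wall}. It is Hermitian, and an eigenvector of $u_I$ with eigenangle $\theta\in(-\pi,\pi]\setminus\{0\}$ is an eigenvector of $q_I$ with eigenvalue $\frac12\cot(\theta/2)$. Hence $u_I\mapsto(V_I,q_I)$ is a bijection onto the set of subspaces of $\CC^I$ endowed with a Hermitian form.

\begin{proposition}\label{forms}
Virtual isometries are in bijection with the pairs $(V,q)$, where $V$ is a subspace of $\CC^{(\infty)}$ and $q$ is a Hermitian form on $V$. Under this bijection, $V_I=V\cap\CC^I$ and $q_I$ is the restriction of $q$ to $V_I$.
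\end{proposition}
\begin{proof}
It is enough to show that $v=\pi_{J,I}(u)$ corresponds to the restriction to $\CC^I$ of the pair attached to $u$. For $x\in\CC^I$, \eqref{proj} gives $y\in\CC^{J\setminus I}$ such that $(u-v)x=(u-1)y$. Then
$$(1-u)(x-y)=(1-v)x,\qquad(1+u)(x-y)=(1+v)x-2y.$$
Since $y\perp\CC^I$, we get $V_I\subset V_J$, and the two forms agree on $V_I$. Conversely, suppose that $a=(1-u)z\in\CC^I$. Take for $x$ the component of $z$ in $\CC^I$, and let $w=z-x+y\in\CC^{J\setminus I}$. The vector $(1-u)w=a-(1-v)x$ is orthogonal to $w$, so $|uw|^2=|w|^2+|(1-u)w|^2$. It follows that $(1-u)w=0$, and $a\in V_I$.
\end{proof}

\noindent
Let $P_n$ be the orthogonal projection of $\CC^n$ on $V_{[n]}$. We define a Hermitian matrix $B_n$ and a point measure $X_n$ by
$$(B_na,b)=\frac1n\,q(P_na,P_nb),\qquad X_n=\sum_{\theta\neq0}\delta_{n\theta},$$
the sum being over the eigenangles of $u_n$ in $(-\pi,\pi]$, with multiplicity. The matrix $B_n$ vanishes on the fixed vectors of $u_n$, and its eigenvalue $b$ corresponding to $\theta\neq0$ satisfies
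\begin{equation}\label{cot}
|b-1/(n\theta)|\leq1/n.
\end{equation}
For a Hermitian matrix, form or compact operator $B$, let $\nu(B,\eps)$ be the number of eigenvalues of modulus larger than $\eps$. Let $\lambda_j^\pm(B)$ be the $j$-th largest positive eigenvalue of $\pm B$, or zero if there is none. By \eqref{cot}, $X_n$ converges vaguely on $\RR$ to an admissible measure if and only if each $\lambda_j^\pm(B_n)$ has a finite limit $\lambda_j^\pm$, and these limits tend to zero as $j\to\infty$. The atoms of the limit are then the points $\pm1/\lambda_j^\pm$, for $\lambda_j^\pm>0$.

\section{Exchangeable measures and their limit operator}\label{s3}
A random virtual isometry is {\it exchangeable} if the law of each $u_n$ is invariant by conjugation with permutation matrices. The theorem of Aldous and Hoover \cite[Theorem 7.22]{Kal} then gives, on an extension of the probability space, independent uniform variables $U_S$ on $[0,1]$, indexed by the finite sets $S\subset\mathbb{N}^*$, and measurable maps $F_m$, such that almost surely
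$$\big(u_{\tau([m])}(\tau(j),\tau(k))\big)_{j,k\leq m}=F_m\big((U_{\tau(S)})_{S\subset[m]}\big)$$
for all injections $\tau:[m]\to\mathbb{N}^*$. We say that $u$ is {\it ergodic} if it is given with such a representation in which $U_\emptyset$ does not appear. Every exchangeable virtual isometry is ergodic conditionally on $U_\emptyset$, so our results apply to it under this conditioning, the limit objects being then random. From now on, $u$ is ergodic.

We write $U_i=U_{\{i\}}$ and $D_\tau=(U_{\tau(S)})_{\emptyset\neq S\subset[m]}$. Injections with disjoint images give independent families $D_\tau$. The events which are invariant under all finite permutations of the indices are trivial \cite[Lemma 7.35]{Kal}. By reverse martingale convergence, we get the following law of large numbers: if $h(D_\tau)$ is integrable, its average over all injections $\tau:[m]\to[n]$ tends almost surely to its expectation.

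Let $L^2=L^2[0,1]$, with scalar product $\langle\cdot,\cdot\rangle$, and $J_nf=n^{-1/2}(f(U_i))_{i\leq n}$. Almost surely, $(J_nf,J_ng)\to\langle f,g\rangle$. The abbreviation w.h.p.\ means ``with probability tending to one''.

\begin{definition}
A {\it local vector} of order $m$ is a bounded measurable function $\varphi$ of $(U_S)_{\emptyset\neq S\subset[m]}$ which lies almost surely in $V_{[m]}$. For an injection $\tau$, we denote by $\varphi_\tau\in V_{\tau([m])}$ the vector whose coordinate $\tau(j)$ is the $j$-th coordinate of $\varphi(D_\tau)$. We set
$$\widetilde\varphi(x)=\sum_{j=1}^m\E[\varphi(j)\,|\,U_j=x],\qquad\Phi_n=\sqrt n\;\underset{\tau:[m]\to[n]}{\operatorname{average}}\;\varphi_\tau\in V_{[n]}.$$
\end{definition}
\noindent
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\|\widetilde\varphi\|\leq\sqrt m\,\sup|\varphi|.
\end{equation}
A local vector of order $m$ is also one of any larger order, so the functions $\widetilde\varphi$ form a vector space. Let $\cV$ be its closure in $L^2$, and $P$ the orthogonal projection on $\cV$.

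\begin{proposition}\label{P}
For every local vector, $|\Phi_n-J_n\widetilde\varphi|\to0$ almost surely. For $f\perp\cV$, almost surely $u_nJ_nf=J_nf$ for all $n$. For every $f\in L^2$, $|P_nJ_nf-J_nPf|\to0$ almost surely.
\end{proposition}
\begin{proof}
The product $(\Phi_n,J_ng)$ is the average of $\sum_i\varphi_\tau(i)\overline{g(U_i)}$, so it tends to $\langle\widetilde\varphi,g\rangle$. Next, $|\Phi_n|^2$ is $n$ times the average of $(\varphi_\tau,\varphi_{\tau'})$. Pairs with disjoint images contribute zero, and those with at least two common points form a proportion $O(n^{-2})$. For given $j,k$, the pairs whose only coincidence is $\tau(j)=\tau'(k)$ form a proportion equivalent to $1/n$. For such a pair, $D_\tau$ and $D_{\tau'}$ are independent given $U_{\tau(j)}$. The law of large numbers therefore gives $|\Phi_n|^2\to\|\widetilde\varphi\|^2$, and the first assertion follows by expanding the square. By density, the distance from $J_nf$ to $V_{[n]}$ tends almost surely to zero for each $f\in\cV$.

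Let now $f\perp\cV$, and consider the local vector $\varphi=\one_{|J_mf|\leq R}\,P_mJ_mf$. We have
$$0=\langle\widetilde\varphi,f\rangle=\sqrt m\,\E(\varphi,J_mf)=\sqrt m\,\E|\varphi|^2.$$
Letting $R\to\infty$ gives $P_mJ_mf=0$. This is the second assertion, and it completes the proof of the third.
\end{proof}

\noindent
In order to take the limit of $q$ in the same way, we need to deduce some integrability from bounds on operator norms. Call {\it standard} an infinite random Hermitian matrix $Z$, given with i.i.d.\ variables $(D_a)_{a\geq1}$, if their joint law is invariant by permutation of the indices and if, conditionally on $(D_a)$, the entries $Z_{ab}$, $a<b$, are independent with laws depending only on $(D_a,D_b)$.

Our main example comes from a local vector $\varphi$ of order $m$. Put $\tau_a(j)=m(a-1)+j$, $D_a=D_{\tau_a}$ and $\varphi_a=\varphi_{\tau_a}$. The {\it block matrix} $Z_{ab}=q(\varphi_a,\varphi_b)/m$ is standard. Since the vectors $\varphi_a$ have disjoint supports, its $t\times t$ corner satisfies
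\begin{equation}\label{block}
\|Z_{[t]}\|\leq t\,\|B_{mt}\|\,\sup|\varphi|^2.
\end{equation}

\begin{proposition}\label{tails}
Let $Z$ be standard and $C>0$. Let $s,t$ range over $\{1,2,4,\dots\}$, and put $p_t=\PP[\|Z_{[2t]}\|>2Ct]$.
\begin{itemize}
\item[(a)] If $p_t\leq\delta\leq1/4$ for all $t\geq s$, there is a measurable set $G$ such that
$$\PP[D_1\notin G]\leq8\delta/s,\qquad\E\big[|Z_{12}|\,;\ |Z_{12}|>2Cs,\ D_1,D_2\in G\big]\leq184\,C\delta/s.$$
\item[(b)] If $\sum_tp_t<\infty$, then $\E|Z_{12}|^2<\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $W_{ab}=|Z_{ab}|^2/(4C^2)$. If a row of $W_{[2t]}$ has sum larger than $t^2$, then $\|Z_{[2t]}\|>2Ct$. Call $x$ {\it $t$-heavy} if $\E[W_{12}\wedge t^2\,|\,D_1=x]>8t$, and {\it $t$-light} otherwise. Let $h_t$ be the probability that $D_1$ is $t$-heavy, and $g_t$ the probability that $D_1,D_2$ are $t$-light and $W_{12}>t^2$. We claim that
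\begin{equation}\label{hg}
p_t\leq1/4\quad\Longrightarrow\quad th_t\leq4p_t\ \text{ and }\ t^2g_t\leq23p_t.
\end{equation}

Condition on $D_1,\dots,D_t$, and suppose that one of them, $D_a$, is $t$-heavy. The sum $\sum_{t<b\leq2t}W_{ab}\wedge t^2$ has independent terms, a mean $\mu>8t^2$ and a variance at most $t^2\mu$. By Chebyshev's inequality, it exceeds $\mu/2$ with probability at least $1/2$. Hence
$$2p_t\geq1-(1-h_t)^t\geq\frac{th_t}{1+th_t},$$
which gives the first bound. For the second, let $Q$ be the number of pairs $a\leq t<b\leq2t$ such that $D_a,D_b$ are $t$-light and $W_{ab}>t^2$. For $t$-light $x$, we have $\PP[W_{12}>t^2\,|\,D_1=x]\leq8/t$. Separating the pairs which are disjoint, equal, or share one index, we get $\E Q^2\leq(\E Q)^2+17\,\E Q$, where $\E Q=t^2g_t$. Thus $p_t\geq\PP[Q>0]\geq\E Q/(\E Q+17)$, and \eqref{hg} is proved.

For (a), let $G$ be the set of points which are $t$-light for all $t\geq s$. The two quantities to be estimated are at most $\sum_{t\geq s}h_t$ and $\sum_{t\geq s}4Ctg_t$, and we apply \eqref{hg}.

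For (b), let $\rho_a$ be the smallest $s$ such that $D_a$ is $t$-light for all $t\geq s$. Then $\E\rho_1\leq1+\sum_t2th_t<\infty$. According to whether or not $W_{12}\leq(\rho_1\vee\rho_2)^2$, we obtain
\[\E W_{12}\leq2\,\E[W_{12}\wedge\rho_1^2]+\sum_t4t^2g_t\leq16\,\E\rho_1+\sum_t4t^2g_t<\infty.\qedhere\]
\end{proof}

\noindent
We can now construct the weak limit of $B_n$.

\begin{proposition}\label{K}
Suppose that $\|B_n\|\leq C$ w.h.p. There is a deterministic self-adjoint operator $K=PKP$ on $L^2$, with $\|K\|\leq C$, such that for all $f,g\in L^2$,
\begin{equation}\label{weak}
(B_nJ_nf,J_ng)\longrightarrow\langle Kf,g\rangle
\end{equation}
in probability. If $\varphi,\psi$ are local vectors of the same order and $q(\varphi_1,\psi_2)$ is integrable, then
\begin{equation}\label{Kq}
\E\,q(\varphi_1,\psi_2)=\langle K\widetilde\varphi,\widetilde\psi\rangle.
\end{equation}
If moreover $\sup_n\|B_n\|<\infty$ almost surely, then \eqref{weak} holds almost surely.
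\end{proposition}
\begin{proof}
Suppose that $q(\varphi_1,\psi_2)$ is integrable, and let $\Psi_n$ be the analogue of $\Phi_n$ for $\psi$. The product $(B_n\Phi_n,\Psi_n)$ is the average of $q(\varphi_\tau,\psi_{\tau'})$. The contribution of the pairs with disjoint images tends almost surely to $\E\,q(\varphi_1,\psi_2)$. The other pairs fall into finitely many patterns of coincidences, each of proportion $O(1/n)$. On the event $\|B_n\|\leq C$, all the terms are bounded by $C'n$ for a constant $C'$. On this event, the contribution of a pattern thus has $L^1$ norm
$$O\big(n^{-1}\,\E[|q(\varphi_\tau,\psi_{\tau'})|\wedge C'n]\big),$$
which tends to zero by dominated convergence. By Proposition \ref{P},
\begin{equation}\label{loc}
(B_nJ_n\widetilde\varphi,J_n\widetilde\psi)\longrightarrow\E\,q(\varphi_1,\psi_2)
\end{equation}
in probability.

Let $\mathcal{F}$ be the set of $f\in L^2$ such that $(B_nJ_nf,J_nf)$ converges in probability to a constant. It is closed, by the bound on $\|B_n\|$. For any local vector $\varphi$, \eqref{block} allows us to apply Proposition \ref{tails}(a) to its block matrix, for all large $s$. This gives sets $G$, of probability arbitrarily close to one, such that the local vector $\psi=\one_G\varphi$ has $q(\psi_1,\psi_2)$ integrable. By \eqref{loc}, $\widetilde\psi\in\mathcal{F}$, and in the limit $\widetilde\varphi\in\mathcal{F}$. So $\mathcal{F}$ contains $\cV$. Since $B_nJ_nf=0$ for $f\perp\cV$, it is equal to $L^2$. Polarization gives $K$, and \eqref{loc} gives \eqref{Kq}.

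Finally, suppose that $\sup_n\|B_n\|<\infty$ almost surely. For fixed $k$, the i.i.d.\ variables $\|q_{[ka]\setminus[k(a-1)]}\|$ are almost surely $O(a)$, so they are integrable by the Borel--Cantelli lemma. All the patterns above are then integrable. Hence \eqref{loc} holds almost surely for all local vectors, and \eqref{weak} follows by density.
\end{proof}

\section{Convergence of the rescaled eigenangles}\label{s4}
Let $C>0$ and let $N$ be a function from $(0,\infty)$ to the nonnegative integers. We say that $u$, or its form $q$, is {\it $(C,N)$-confined} if for every $\eps>0$,
$$\|B_n\|\leq C\quad\text{and}\quad\nu(B_n,\eps)\leq N(\eps)\qquad\text{w.h.p.}$$
In this case, \eqref{weak} and the min-max principle show that the spectral projection of $K$ outside $[-\eps,\eps]$ has rank at most $N(\eps)$. So $K$ is compact and $\nu(K,\eps)\leq N(\eps)$.

Weak convergence does not prevent $B_n$ from having additional eigenvalues. The next proposition, which is the main step of the paper, will exclude them. We use Harris' inequality \cite{Har} in the following form: if a random subset $I$ of $[n]$ contains each element independently, and if $\mathcal{A}_1,\dots,\mathcal{A}_L$ are increasing families of subsets, then $\PP[I\in\bigcap_a\mathcal{A}_a]\geq\prod_a\PP[I\in\mathcal{A}_a]$.

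\begin{proposition}\label{key}
For all $C,N$ and $\eps,p>0$, there exists $\gamma>0$ with the following property. If $u$ is $(C,N)$-confined and $\PP[\lambda_1^+(B_m)>\eps]\geq p$ for infinitely many $m$, then $\|K\|\geq\gamma$.
\end{proposition}
\begin{proof}
For each of these values of $m$, define a local vector $\varphi$ of order $m$ as follows. If $\lambda_1^+(B_m)>\eps$, it is a measurably chosen unit eigenvector for this eigenvalue, and otherwise it is zero. Let $Z$ be its block matrix. Fix an integer $L\geq40/p$, and put
$$n=Lm,\qquad\eta=\eps/22,\qquad\delta=\eta/(CL).$$
Until the last line of the proof, all limits are taken as $m\to\infty$ with $L$ fixed.

\smallskip\noindent
{\it Step 1: the vectors $\varphi_1,\dots,\varphi_L$ can be imitated inside one set of size $O(m)$.}
Let $\Pi$ be the spectral projection of $q_{[n]}$ on its eigenvalues of modulus larger than $\eta m$. W.h.p., its rank is at most $d=N(\eta/L)$ and $\|q_{[n]}\|\leq Cn$. The unit ball of $\CC^d$ can be cut into a number $M_1$ of cells of diameter at most $\delta$. Let $\beta=1/(10LM_1)$, which does not depend on $m$.

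Call an injection $\tau:[m]\to[n]$ {\it popular} if $|\Pi\varphi_{\tau'}-\Pi\varphi_\tau|\leq\delta$ for a proportion at least $\beta$ of the injections $\tau':[m]\to[n]$. If $\Pi$ has rank at most $d$, the proportion of unpopular injections is at most $M_1\beta$, because a cell which receives one of them receives a proportion less than $\beta$ of all the injections. By exchangeability, the probability that the rank is at most $d$ and that a given $\tau$ is unpopular is at most $M_1\beta=1/(10L)$. Therefore $\tau_1,\dots,\tau_L$ are all popular with probability at least $9/10-o(1)$.

Let $I\subset[n]$ contain each element with probability $2/L$, independently of the others and of the family $U=(U_S)$. W.h.p., $m\leq|I|\leq3m$. The families
$$\mathcal{A}_a=\{J\subset[n]:\ \text{there is }\psi\in V_J\text{ with }|\psi|\leq1\text{ and }|\Pi\psi-\Pi\varphi_a|\leq\delta\}$$
are increasing, by Proposition \ref{forms}. If $\tau_a$ is popular, a uniform subset of size $m$ belongs to $\mathcal{A}_a$ with probability at least $\beta$. Conditionally on $|I|\geq m$, the set $I$ contains such a uniform subset, so $\PP[I\in\mathcal{A}_a\,|\,U]\geq\beta/2$ for large $m$. If all the $\tau_a$ are popular, Harris' inequality gives
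\begin{equation}\label{harris}
\PP[I\in\mathcal{A}_1\cap\dots\cap\mathcal{A}_L\,|\,U]\geq(\beta/2)^L.
\end{equation}
Call $I$ {\it regular} if $\|q_I\|\leq3Cm$ and $\nu(q_I,\eta m)\leq N(\eta/3)$. Given $I$, the spectrum of $q_I$ has the same law as that of $q_{[|I|]}$, so $I$ is regular w.h.p. By Markov's inequality, w.h.p.\ the conditional probability given $U$ that $I$ is not regular is smaller than the right-hand side of \eqref{harris}.

Consequently, with probability at least $9/10-o(1)$, we have $\|q_{[n]}\|\leq Cn$ and there exist a regular set $I$ and vectors $\psi_1,\dots,\psi_L\in V_I$ such that $|\psi_a|\leq1$ and $|\Pi\psi_a-\Pi\varphi_a|\leq\delta$. For all $a,b\leq L$, they satisfy
\begin{equation}\label{imitate}
|q(\psi_a,\psi_b)-q(\varphi_a,\varphi_b)|\leq2\eta m+2\delta Cn=4\eta m.
\end{equation}

\smallskip\noindent
{\it Step 2: the norm of $Z_{[L]}$ is of order $L$.}
Let $\Pi'$ be the spectral projection of $q_I$ on its eigenvalues of modulus larger than $\eta m$. Cut the unit ball of its range into at most $M_0$ cells of diameter at most $\eta/(3C)$. Since $I$ is regular, $M_0$ can be chosen in terms of $C,N,\eps$ only; in particular it does not depend on $L$. If $\Pi'\psi_a$ and $\Pi'\psi_b$ are in the same cell, then $|q(\psi_a,\psi_b-\psi_a)|\leq3\eta m$, and \eqref{imitate} gives
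$$|Z_{ab}-Z_{aa}|\leq11\eta=\eps/2.$$
The events $\{Z_{aa}>\eps\}$ are independent and have probability at least $p$. By Chebyshev's inequality, at least $pL/2$ of them occur with probability at least $9/10$. Let $c=p/(2M_0)$. For large $m$, the pigeonhole principle gives, with probability at least $1/2$, a set $\Lambda\subset[L]$ such that $|\Lambda|\geq cL$ and $\operatorname{Re}Z_{ab}\geq\eps/2$ for all $a,b\in\Lambda$. Testing $Z_{[L]}$ on the indicator of $\Lambda$, we obtain
\begin{equation}\label{lower}
\PP\big[\|Z_{[L]}\|\geq\eps cL/2\big]\geq1/2.
\end{equation}

\smallskip\noindent
{\it Step 3: comparison with $K$.}
By \eqref{block}, $\sup_t\PP[\|Z_{[2t]}\|>2Ct]=o(1)$. Let $G$ be the set given by Proposition \ref{tails}(a) for $s=1$, and put
$$Z'_{ab}=Z_{ab}\,\one_{|Z_{ab}|\leq2C}\,\one_G(D_a)\one_G(D_b).$$
Then $Z'_{[L]}=Z_{[L]}$ w.h.p. Let $g,h$ be measurable functions bounded by one. We apply \eqref{Kq} and \eqref{cs} to the local vectors $g\one_G\varphi$ and $\overline h\one_G\varphi$. Since the truncation at $2C$ costs $o(1)$ in $L^1$, we get, uniformly in $g$ and $h$,
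\begin{equation}\label{cut}
\big|\E[Z'_{12}\,g(D_1)h(D_2)]\big|\leq\|K\|+o(1).
\end{equation}
In $\E[Z'_{12}Z'_{23}Z'_{34}Z'_{41}]$, each factor can be replaced by its conditional expectation given $(D_a)$. Fixing $D_3,D_4$ and using \eqref{cut}, we bound this expectation by $(2C)^3(\|K\|+o(1))$. At most $6L^3$ quadruples of indices have a repetition, so
$$\E\|Z'_{[L]}\|^4\leq\E\operatorname{Tr}(Z'_{[L]})^4\leq8C^3L^4(\|K\|+o(1))+96\,C^4L^3.$$
Comparing with \eqref{lower} and letting $m\to\infty$, we find $(\eps c)^4/32\leq8C^3\|K\|+96\,C^4/L$. Since $c$ does not depend on $L$, we can let $L\to\infty$ and take $\gamma=(\eps c)^4/(256\,C^3)$.
\end{proof}

\noindent
For confined $u$, write $K=\sum_k\kappa_k\,e_k\otimes e_k$, where the functions $e_k\in\cV$ are orthonormal and the $\kappa_k$ are nonzero, of nonincreasing modulus. The sum may be finite or empty.

\begin{corollary}\label{norm}
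If $u$ is confined, then for all $\eps>0$,
\begin{equation}\label{normconv}
\lim_{l\to\infty}\limsup_{n\to\infty}\,\PP\Big[\Big\|B_n-\sum_{k\leq l}\kappa_k\,J_ne_k\otimes J_ne_k\Big\|>\eps\Big]=0.
\end{equation}
In particular, $\lambda_j^\pm(B_n)\to\lambda_j^\pm(K)$ for all $j$, and $X_n\to\sum_k\delta_{1/\kappa_k}$, in probability.
\end{corollary}
\begin{proof}
Let $\ell_k(a)=\sum_ia_i\overline{e_k(U_i)}$, and consider on $V$ the form
$$q^{(l)}(a,b)=q(a,b)-\sum_{k\leq l}\kappa_k\,\ell_k(a)\overline{\ell_k(b)}.$$
By Proposition \ref{forms}, it defines an ergodic virtual isometry. The corresponding matrix is $B_n-R_n$, where $R_n=\sum_{k\leq l}\kappa_k\,P_nJ_ne_k\otimes P_nJ_ne_k$. By Proposition \ref{P}, omitting the projections $P_n$ changes $R_n$ by $o(1)$ in norm, and the nonzero eigenvalues of $R_n$ tend to $(\kappa_k)_{k\leq l}$.

If $q$ is $(C,N)$-confined, it follows that $q^{(l)}$ and $-q^{(l)}$ are $(3C,N')$-confined, with $N'(\eps)=N(\eps/2)+N(\eps/4)$. These parameters do not depend on $l$. The limit operators are $\pm\sum_{k>l}\kappa_k\,e_k\otimes e_k$, whose norms tend to zero as $l\to\infty$. Hence, for any $\eps,p>0$ and all large $l$, Proposition \ref{key} gives $\limsup_n\PP[\|B_n-R_n\|>\eps]\leq2p$. This proves \eqref{normconv}. The last assertion follows, since $\lambda_j^\pm$ is $1$-Lipschitz for the operator norm.
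\end{proof}

\section{A flow of operators on a subspace of $L^2$}\label{s5}
For confined $u$, let $\cH$ be the closed subspace of $L^2$ spanned by $\cV^\perp$ and the functions $e_k$. We define a self-adjoint operator $Y$ on $\cH$, and a unitary flow, by
$$Y=0\ \text{ on }\cV^\perp,\qquad Ye_k=\kappa_k^{-1}e_k,\qquad T^\alpha=e^{i\alpha Y}.$$
To relate this flow to the powers of $u_n$, we use two deterministic facts.

\begin{proposition}\label{det}
{\rm(a)} Suppose that along a sequence of integers $n$, and for all $j,k$,
$$(J_ne_j,J_ne_k)\to\one_{j=k},\qquad(B_nJ_ne_k,J_ne_k)\to\kappa_k,\qquad\lambda_j^\pm(B_n)\to\lambda_j^\pm(K).$$
Then $|(B_n-\kappa_k)J_ne_k|\to0$ along this sequence, for all $k$.

{\rm(b)} For $\kappa\neq0$ and $A>0$, there is a constant $c$ such that for $n\geq4/|\kappa|$ and $x\in\CC^n$,
$$\max_{|r|\leq An}|u_n^rx-e^{ir/(n\kappa)}x|\leq c\,\big(|(B_n-\kappa)x|+|x|/n\big).$$
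\end{proposition}
\begin{proof}
(a) By symmetry, we consider only the positive eigenvalues, and we treat them in decreasing order. Suppose that the result holds for the $d$ indices $j$ such that $\kappa_j>\kappa_k$. For small $\eta>0$ and large $n$, the spectral subspace of $B_n$ above $\kappa_k+\eta$ has dimension $d$. The corresponding vectors $J_ne_j$ form an orthonormal basis of it up to $o(1)$, so the projection of $J_ne_k$ on it tends to zero. The spectral measures of $J_ne_k$ for $B_n$ thus have uniformly bounded supports, a mass tending to $1$, a mean tending to $\kappa_k$, and a mass above $\kappa_k+\eta$ tending to zero for every $\eta>0$. They therefore converge to $\delta_{\kappa_k}$, which proves (a).

(b) Consider an eigenvector of $u_n$, with eigenangle $\theta$ and eigenvalue $b$ for $B_n$. If $|b-\kappa|\geq|\kappa|/4$, then $|e^{ir\theta}-e^{ir/(n\kappa)}|\leq8|b-\kappa|/|\kappa|$. Otherwise $\theta\neq0$, and \eqref{cot} gives
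$$|e^{ir\theta}-e^{ir/(n\kappa)}|\leq A\,|n\theta-1/\kappa|\leq2A\,(|b-\kappa|+1/n)/\kappa^2.$$
We conclude by expanding $x$ in an orthonormal basis of eigenvectors.
\end{proof}

\noindent
We now come to the main result.

\begin{theorem}\label{main}
For an ergodic virtual isometry, the following conditions are equivalent:
\begin{itemize}
\item[(i)] There is a deterministic function $M:(0,\infty)\to[0,\infty)$, vanishing near zero, such that for all $A>0$, $X_n([-A,A])\leq M(A)$ w.h.p.
\item[(ii)] The measure $X_n$ converges vaguely on $\RR$, in probability, to a possibly random admissible measure.
\end{itemize}
If they are satisfied, then $u$ is confined and the following holds:
\begin{itemize}
\item[(a)] The limit of $X_n$ consists of the nonzero eigenvalues of $Y$, with their multiplicities.
\item[(b)] For $f\in\cH$ and integers $\alpha_n$ such that $\alpha_n/n\to\alpha\in\RR$, one has, in probability,
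\begin{equation}\label{flow}
|u_n^{\alpha_n}J_nf-J_nT^\alpha f|\longrightarrow0.
\end{equation}
\item[(c)] If $f\in L^2$ and $|u_n^{\alpha_n}J_nf-J_nf|\to0$ in probability whenever $\alpha_n=o(n)$, then $f\in\cH$.
\item[(d)] If the convergence in {\rm(ii)} is almost sure, then so is \eqref{flow}.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{cot}, condition (i) implies that $u$ is confined, and Corollary \ref{norm} gives (ii) and (a). Conversely, the limit $X$ in (ii) is invariant under finite permutations of the indices, so it is deterministic. Then (i) holds with $M(A)=X([-A,A])$.

The hypotheses of Proposition \ref{det}(a) hold in probability, by Proposition \ref{K} and Corollary \ref{norm}. Every subsequence has therefore a further subsequence along which they hold almost surely. Under the assumption of (d), $\sup_n\|B_n\|$ is almost surely finite and they hold almost surely along the full sequence. Proposition \ref{det} then gives \eqref{flow} for $f=e_k$, in the required sense. For $f\perp\cV$, \eqref{flow} follows from Proposition \ref{P}. The linear combinations $g$ of these functions are dense in $\cH$. Replacing $f$ by $g$ changes the left-hand side of \eqref{flow} by at most $|J_n(f-g)|+|J_nT^\alpha(f-g)|$, which tends almost surely to $2\|f-g\|$. This proves (b) and (d).

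For (c), we can subtract the projection of $f$ on $\cH$, and assume that $f\in\cV$ is orthogonal to all the $e_k$. Then $|(1-P_n)J_nf|\to0$, and $|B_nJ_nf|\to0$ in probability by \eqref{normconv}. So the component of $J_nf$ on the eigenangles such that $|n\theta|\leq A$ tends to zero in probability for each $A$. The same is true for a sequence $A_n\leq n$ going slowly enough to infinity. Let $R_n=\lceil n/\sqrt{A_n}\rceil=o(n)$. The bound $|\sum_{0\leq r<R}e^{ir\theta}|\leq\pi/|\theta|$ shows that
$$\frac1{R_n}\sum_{0\leq r<R_n}u_n^rJ_nf\longrightarrow0$$
in probability. On the other hand, the variables $|J_nf|$ are bounded in $L^2$, so the hypothesis of (c) gives $\max_{0\leq r<R_n}\E|u_n^rJ_nf-J_nf|\to0$. Hence $|J_nf|\to0$ in probability, and $f=0$.
\end{proof}

\begin{remark}
The square of the left-hand side of \eqref{flow} is uniformly integrable, and all the coordinates of the vector have the same law. Therefore, for fixed $i$, the $i$-th coordinate of $u_n^{\alpha_n}(f(U_j))_{j\leq n}$ converges in mean square to $(T^\alpha f)(U_i)$.
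\end{remark}

\section{A criterion for almost sure convergence}\label{s6}
We now suppose that $q(a,b)=\sum_{i,j}H_{ij}a_j\overline{b_i}$ for $a,b\in V$, where $H$ is an infinite Hermitian matrix of the form
\begin{equation}\label{H}
H_{ii}=h_0(U_i),\qquad H_{ij}=h(U_i,U_j,U_{\{i,j\}})\quad(i\neq j).
\end{equation}
Then $B_n=P_nH_{[n]}P_n/n$. If, almost surely, $1$ is not an eigenvalue of any $u_n$, then $V=\CC^{(\infty)}$. In this case $H$ always exists, and $H_{[n]}=\frac1{2i}(1+u_n)(1-u_n)^{-1}$.

\begin{theorem}\label{moments}
{\rm(a)} If $\E|H_{11}|+\E|H_{12}|^2<\infty$, then condition {\rm(ii)} of Theorem \ref{main} and the convergence \eqref{flow} hold almost surely. Moreover $K=PK_0P$, where $K_0$ is the integral operator with kernel $\E[H_{12}\,|\,U_1=x,U_2=y]$.

{\rm(b)} If $V=\CC^{(\infty)}$ and $\E|H_{11}|+\E|H_{12}|^2=\infty$, then almost surely $\liminf_n n\min|\theta|=0$, the minimum being taken over the eigenangles of $u_n$.
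\end{theorem}
\begin{proof}
(a) As in \cite{KG}, we approximate by operators of finite rank. Let $Z$ be a matrix of the form \eqref{H}, with zero diagonal and square integrable entries, and let $K_Z$ be the corresponding integral operator. We claim that almost surely
\begin{equation}\label{HS}
\limsup_n\|Z_{[n]}\|/n\leq\|K_Z\|_{\rm HS}.
\end{equation}
If $Z$ has bounded entries, the law of large numbers gives
$$\operatorname{Tr}(Z_{[n]}/n)^4\longrightarrow\E[Z_{12}Z_{23}Z_{34}Z_{41}]=\operatorname{Tr}K_Z^4\leq\|K_Z\|_{\rm HS}^4.$$
The general case follows by truncation, because the remainder $Z'$ satisfies $\|Z'_{[n]}/n\|_{\rm HS}^2\to\E|Z'_{12}|^2$ and $\|K_{Z'}\|_{\rm HS}^2\leq\E|Z'_{12}|^2$. Adding an integrable diagonal does not affect \eqref{HS}, since its first $n$ entries have a maximal modulus $o(n)$ almost surely.

Write $K_0=\sum_k\mu_kf_k\otimes f_k$ with $(f_k)$ orthonormal, and apply \eqref{HS} to the matrix with entries $H_{ij}-\sum_{k\leq l}\mu_kf_k(U_i)\overline{f_k(U_j)}$. With Proposition \ref{P}, we get almost surely
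$$\limsup_n\Big\|B_n-\sum_{k\leq l}\mu_k\,J_nPf_k\otimes J_nPf_k\Big\|\leq\Big(\sum_{k>l}\mu_k^2\Big)^{1/2}.$$
The quantities $\lambda_j^\pm$ of the finite sum are continuous functions of the Gram matrix of the vectors $J_nPf_k$, which converges to that of the functions $Pf_k$. Letting $l\to\infty$, we obtain $\lambda_j^\pm(B_n)\to\lambda_j^\pm(PK_0P)$ almost surely, and \eqref{weak} with $K=PK_0P$. We conclude by Theorem \ref{main}.

(b) The variable $c=\limsup_n\|H_{[n]}\|/n$ is invariant under finite permutations, hence constant. By \eqref{cot}, we have to show that it is infinite. Suppose that it is finite. Then $H_{nn}=O(n)$ almost surely, and $\E|H_{11}|<\infty$. For $t=1,2,4,\dots$, the submatrices of $H$ indexed by $[4t]\setminus[2t]$ are independent and distributed as $H_{[2t]}$. Almost surely, their norms are eventually at most $4(c+1)t$. By the Borel--Cantelli lemma, Proposition \ref{tails}(b) applies with $C=2c+2$ and $D_a=U_a$. It gives $\E|H_{12}|^2<\infty$, a contradiction.
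\end{proof}

\noindent
Higher moments give a rate of convergence.

\begin{proposition}\label{rate}
Suppose that $V=\CC^{(\infty)}$ and that $H_{11},H_{12}$ have moments of all orders. Let $Ye=ye$, with $y\neq0$ and $e\neq0$, and let $A,\eps>0$. Then
$$\max_{|r|\leq An}|u_n^rJ_ne-e^{iry/n}J_ne|$$
is $O(n^{-1/2})$ in $L^p$ for all finite $p$, and almost surely $O(n^{-1/2+\eps})$. The rescaled eigenangles which converge to $y$ are almost surely equal to $y+O(n^{-1/2+\eps})$.
\end{proposition}
\begin{proof}
Let $\kappa=1/y$. Since $e=yK_0e$, the Cauchy--Schwarz inequality shows that $e$ has moments of all orders. The $i$-th coordinate of $\sqrt n\,(B_n-\kappa)J_ne$ is
$$\frac1n\sum_{j\leq n}\big(H_{ij}e(U_j)-\kappa e(U_i)\big).$$
Given $U_i$, the terms $j\neq i$ are i.i.d.\ and centered. By the Marcinkiewicz--Zygmund inequality, this coordinate is $O(n^{-1/2})$ in $L^p$ for all $p\geq2$. By convexity, so is $|(B_n-\kappa)J_ne|$, which is then almost surely $O(n^{-1/2+\eps})$ by the Borel--Cantelli lemma. Proposition \ref{det}(b) gives the first assertion. If $y$ has multiplicity $d$, we apply this estimate to an orthonormal basis of the eigenspace. We obtain a subspace of dimension $d$ on which $B_n-\kappa$ has norm $O(n^{-1/2+\eps})$, hence $d$ eigenvalues of $B_n$ within this distance of $\kappa$, and we conclude by \eqref{cot}.
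\end{proof}

\noindent
Suppose now that $V=\CC^{(\infty)}$ and that the law of each $u_n$ is invariant by unitary conjugation, without assuming ergodicity. This includes the Haar and the Hua--Pickrell measures. By \cite{Pic,OV}, in the form stated in \cite[Proposition 1.1]{Naj}, one can write, conditionally on real parameters $\gamma_1$, $\gamma_2\geq0$ and $(x_k)\in\ell^2$, with $x_k\neq0$,
$$H_{ij}=\gamma_1\one_{i=j}+\sqrt{\gamma_2}\,\Gamma_{ij}+\sum_kx_k\big(\xi_i^{(k)}\overline{\xi_j^{(k)}}-\one_{i=j}\big).$$
Here $\Gamma$ is an infinite GUE matrix, and the $\xi_i^{(k)}$ are i.i.d.\ standard complex Gaussian variables, independent of $\Gamma$.

\begin{corollary}
In this setting, conditionally on the parameters, Theorem \ref{moments}{\rm(a)} and Proposition \ref{rate} apply, with $\kappa_k=x_k$ and $e_k(U_i)=\xi_i^{(k)}$. Moreover, if $\alpha_n/n\to\alpha$, the $i$-th coordinate of $u_n^{\alpha_n}(\xi_j^{(k)})_{j\leq n}$ tends almost surely to $e^{\mathrm{i}\alpha/x_k}\xi_i^{(k)}$, where $\mathrm{i}^2=-1$.
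\end{corollary}
\begin{proof}
We order the $x_k$ by decreasing modulus, and we encode $\Gamma_{ii}$ and $(\xi_i^{(k)})_k$ in $U_i$. For $U_i<U_j$, we encode $\Gamma_{ij}$ in $U_{\{i,j\}}$. The entries of $H$ lie in the Gaussian chaoses of order at most two, so they have all moments, and $K_0=\sum_kx_k\,e_k\otimes e_k$. Let $w_n$ be the error vector of Proposition \ref{rate} for $e=e_k$ and $r=\alpha_n$. Its law is invariant under $U(n)$, so $\E|\sqrt n\,w_n(i)|^4\leq2\,\E|w_n|^4=O(n^{-2})$. This is summable, and $\sqrt n\,w_n(i)\to0$ almost surely.
\end{proof}

\section{Virtual permutations and other examples}\label{s7}
By \cite[Section 3]{NN}, a central virtual permutation can be described as follows, conditionally on its asymptotic cycle lengths $(\lambda_k)$. Take disjoint subintervals of $[0,1]$ of lengths $\lambda_k$, and close each of them into a circle. If $U_j$ is on no circle, then $j$ is a fixed point. Otherwise, $\sigma_n(j)$ is the index of the point among $U_1,\dots,U_n$ which follows $U_j$ on its circle. Let $S^\alpha$ be the map which rotates each circle by the length $\alpha$ and fixes the other points, and let $d$ be the arc distance.

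Define $(u_nx)(j)=x(\sigma_n(j))$. The space $V$ consists of the vectors which vanish off the circles and have sum zero on each circle. If $a=(1-u_n)x$, a telescoping sum shows that on each circle, $x(j)+x(\sigma_n(j))$ differs by a constant from $\sum_l\operatorname{sgn}(U_l-U_j)a_l$, the sum being over that circle. So Theorem \ref{moments}(a) applies, with $H_{jl}=\operatorname{sgn}(U_l-U_j)/(2i)$ for two points of the same circle and $H_{jl}=0$ otherwise. The space $\cV^\perp$ consists of the functions which are constant on each circle, and $(K_0f)'=if$ on the circles. Hence $\cH=L^2$, $Y=-i\,d/dx$ on the circles, and $T^\alpha f=f\circ S^\alpha$. We recover the flow and the spectrum found in \cite{NN}.

In \cite[Proposition 4.6]{NN}, the convergence is uniform in the point, for exponents such that $\alpha_n/n$ converges. The following bound gives the optimal range of exponents.

\begin{proposition}
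For every central virtual permutation, $A\geq1$ and $0<\eps\leq1$,
$$\PP\Big[\max_{j\leq n,\ |r|\leq An}d\big(U_{\sigma_n^r(j)},S^{r/n}(U_j)\big)>\eps\Big]\leq\frac4\eps\exp\Big(-\frac{n\eps^3}{48A^2}\Big).$$
In particular, the maximum over $|r|\leq r_n$ tends to zero in probability if $r_n=o(n^{3/2})$. If some $\lambda_k$ is in $(0,1)$ with positive probability, this fails for $r_n=\lfloor cn^{3/2}\rfloor$, for every $c>0$.
\end{proposition}
\begin{proof}
We condition on $(\lambda_k)$. Only the circles of perimeter $\lambda\geq\eps$ matter, and there are at most $1/\eps$ of them. Let $z_1<\dots<z_Q$ be the positions in $[0,\lambda)$ of the points on such a circle, and extend this sequence by $z_{j+Q}=z_j+\lambda$. With $\Delta=\max_j|z_j-\lambda j/Q|$, we have
\begin{equation}\label{drift}
\Big|z_{j+r}-z_j-\frac rn-\frac rn\cdot\frac{n\lambda-Q}Q\Big|\leq2\Delta.
\end{equation}
The variable $Q$ is binomial. By Chernoff's bound, $|Q-n\lambda|\leq\eps n\lambda/(4A)$ except with probability $2\exp(-n\eps^3/(48A^2))$. In this case $Q\geq3n\lambda/4$, and the last term in the left-hand side of \eqref{drift} has modulus at most $\eps/3$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} gives $\PP[\Delta>\lambda s\,|\,Q]\leq2e^{-2Qs^2}$. So $\Delta\leq\eps/4$ except with an additional probability $2\exp(-3n\eps^2/32)$. Since $\eps/3+\eps/2<\eps$, the bound follows by summing over the circles.

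For $0<\lambda<1$ and $r=\lfloor cn^{3/2}\rfloor$, \eqref{drift} and the central limit theorem show that $z_{1+r}-z_1-r/n$ converges in law to a centered Gaussian variable of variance $c^2(1-\lambda)/\lambda$. It does not tend to zero modulo $\lambda$.
\end{proof}

\noindent
Under Theorem \ref{moments}(a), $K$ is a Hilbert--Schmidt operator. Our last proposition shows that Theorem \ref{main} covers a larger class of limits. It also shows that convergence in probability cannot be replaced by almost sure convergence in (ii), even if the bounds in (i) hold almost surely for large $n$.

\begin{proposition}
{\rm(a)} Every admissible measure is the almost sure limit of $X_n$ for some ergodic virtual isometry.

{\rm(b)} There is an ergodic virtual isometry such that, almost surely, for every $A$ and all large $n$, $X_n([-1/3,1/3])=0$ and $X_n([-A,A])\leq1$, but $X_n$ almost surely does not converge.
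\end{proposition}
\begin{proof}
From $U_i$, we draw a class $k_i\geq1$, with $\PP[k_i=k]=2^{-k}$, and an independent uniform variable $t_i\in[0,1]$. Let $V$ be defined by the equations
$$\sum_{i:\,k_i=k}a_it_i^s=0\qquad(k\geq1,\ 0\leq s<k!).$$
It is an orthogonal sum over the classes. Let $n_k=2^kk!$, and let $Q_k(n)$ be the number of indices of class $k$ in $[n]$. The reverse martingale $2^kQ_k(n)/n$ has mean $1$, and variance at most $2/k!$ at $n=n_k/2$. By Doob's inequality and the Borel--Cantelli lemma, almost surely, for all large $k$,
\begin{equation}\label{count}
2^kQ_k(n)\leq2n\qquad\text{for all }n\geq n_k/2.
\end{equation}
For these $k$ we have $Q_k(n_k/2)\leq k!$. Since Vandermonde matrices are invertible, the class $k$ does not contribute to $V_{[n]}$ for $n\leq n_k/2$.

(a) Let $(\kappa_k)$ be the inverses of the atoms, completed by zeros, so that $\kappa_k\to0$. Draw also from $U_i$ an independent uniform sign $s_i$, put $g_k(U_i)=2^{k/2}s_i\one_{k_i=k}$, and define $q$ on $V$ by
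$$q(a,a)=\sum_k\kappa_k\Big|\sum_ia_ig_k(U_i)\Big|^2.$$
The class $k$ contributes to $B_n$ a matrix of rank at most one, with eigenvalue $\kappa_k|P_nJ_ng_k|^2$. The function $g_k$ is orthogonal to the finitely many linearly independent functions which define the constraints of its class. So this eigenvalue tends almost surely to $\kappa_k$. By \eqref{count}, for large $k$ its modulus is at most $2|\kappa_k|$ for all $n$. This proves (a).

(b) Mark each index of class $k$ independently with probability $1/(k\cdot k!)$, and define $q$ on $V$ by $q(a,a)=\sum_{i\text{ marked}}n_{k_i}|a_i|^2$. The contribution of the class $k$ to $B_n$ has norm at most $n_k/n$, and its rank is at most the number of marked indices of this class in $[n]$. Hence, almost surely for large $n$, $\|B_n\|\leq2$, and the eigenvalues larger than $\eps$ come from a class such that $\eps n<n_k<2n$. There is at most one such class, since $n_{k+1}/n_k\to\infty$. The number of marked indices of class $k$ up to $n_k/\eps$ is nonzero with probability at most $1/(k\eps)$, and at least two with probability at most $1/(k\eps)^2$. This gives the stated bounds on $X_n$, and shows that $X_n\to0$ in probability.

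Consider now the disjoint sets $I_k=[4n_k]\setminus[n_k]$. With probability tending to one, $I_k$ contains a number $Q\geq2\cdot k!$ of indices of class $k$. The projection on the corresponding part of $V_{I_k}$ then has trace at least $Q/2$, so at least $Q/3$ of its diagonal entries are at least $1/4$. Given the classes, the marks are independent of $V$. Thus, for large $k$, one of these indices $i$ is marked with probability at least $1/(6k)$. The normalized projection $a$ of the $i$-th basis vector then satisfies $|a_i|^2\geq1/4$, so $q(a,a)\geq n_k/4$ and $\|B_{4n_k}\|\geq1/16$. These events are independent for different $k$, so almost surely infinitely many occur. By \eqref{cot}, $X_n$ almost surely does not tend to zero. Since it does so almost surely along a subsequence, it has no limit.
\end{proof}

\begin{remark}\label{sharp}
Both requirements on $M$ in Theorem \ref{main} are needed. First, a deterministic bound cannot be replaced by tightness in law. If $u_n$ is diagonal, with i.i.d.\ entries uniform on the unit circle, then $X_n$ converges in law to a Poisson process. It cannot converge in probability, since the limit would be deterministic.

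Second, $M$ has to vanish near zero. Let $V=\CC^{(\infty)}$ and $H_{ij}=\xi(U_i)\xi(U_j)$, where $\xi$ is real and not in $L^2$. Then $u_n=-1$ on the orthogonal of $J_n\xi$, and $X_n\to\delta_0$ almost surely because $|J_n\xi|\to\infty$. For $f\in L^2$ and $R>0$,
$$|(J_nf,J_n\xi)|\leq R\,|J_nf|+|J_n(f\one_{|\xi|>R})|\,|J_n\xi|.$$
It follows that $|u_nJ_nf+J_nf|\to0$ almost surely. No nonzero $f$ can then satisfy \eqref{flow} with $\alpha_n=1$, so the atom at zero is not an eigenvalue of a limit flow.
\end{remark}

\end{document}
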